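\documentclass[letterpaper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\def\w{\omega}

\begin{document}

\title{A short proof of the rectified strong core theorem for Shapley-Scarf housing markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{zhang2025} proves that in every housing market with weak preferences, the rectified strong core is nonempty, Pareto efficient, contained in the weak core, and equal to the strong core if the strong core is nonempty. His proof analyzes the history of a trading algorithm and invokes the Quint-Wako characterization of the strong core. We give a short proof that uses neither. Call an allocation safe if every coalition that blocks it holds, as a group, exactly the objects it owns. The endowment is safe, and a safe allocation that is blocked has a safe Pareto improvement. Hence a Pareto maximal safe allocation is unblocked. The coincidence with the strong core follows from a counting argument. No earlier result is used.
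\end{abstract}

\section{Introduction}\label{section:intro}

In the housing market of \citet{shapley1974}, each agent owns one indivisible object and agents trade without money. If preferences are strict, the strong core consists of the outcome of Gale's top trading cycles (TTC) algorithm \citep{roth1977}. With indifferences, the strong core can be empty, and the weak core can contain inefficient allocations. \citet{zhang2025} resolves this tension with the \textit{rectified strong core}, under which a coalition may recruit a member who gains nothing only if it owns that member's entire indifference class. His main theorem says that this core is always nonempty and efficient, refines the weak core, and agrees with the strong core in every market where the strong core is nonempty. This paper gives a simpler proof of that theorem in full generality.

Two parts of the theorem require work: nonemptiness and the coincidence with the strong core. For nonemptiness, Zhang runs a generalized TTC algorithm with departure, pointing and trading stages, and refers to earlier algorithms for the existence of the cycles it needs. To show that the outcome is unblocked, he orders agents by the time they become satisfied, argues by induction over the cycles traded, and follows one object through its successive holders. For the coincidence, he invokes the characterization of the strong core by \citet{quint2004} and argues by induction over their segmentation of the market. We know of no other proof.

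We replace the algorithm with an extremal choice. An allocation is \textit{safe} if every coalition that blocks it holds, as a group, exactly the objects it owns. The endowment is safe for trivial reasons. If a safe allocation is blocked, let each agent point to the holders of the best objects that blocking coalitions offer him. Trading along a suitable cycle gives a Pareto improvement that is again safe (Lemmas~\ref{lemma:safe} and~\ref{lemma:cycle}). So a safe allocation with no safe Pareto improvement is unblocked. The argument examines a single trade in a fixed market, and no agent ever leaves.

For the coincidence, we show directly that any strong core allocation can be used to block any allocation outside the strong core (Lemma~\ref{lemma:strong}). The blocking coalition is a smallest set with two simple properties, and the verification is a count of objects. No description of the strong core is needed.

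Section~\ref{section:prelim} sets up the model. Section~\ref{section:rectified} states the theorem and the three lemmas. Section~\ref{section:GTTC} shows that Lemma~\ref{lemma:safe} also yields Zhang's result on the outcomes of his algorithm, and Section~\ref{section:conclusion} concludes. The proofs are in the appendix; Appendix~\ref{appendix:theorem} alone proves the theorem.

\paragraph{Related literature}

The solution concept, Theorem~\ref{theorem:main} and Proposition~\ref{prop:GTTC} are due to \citet{zhang2025}; our contribution is the proofs. Zhang's Appendix~C already uses the condition on indifference classes to show that certain trading cycles lie inside any blocking coalition they meet. Lemma~\ref{lemma:safe} turns that observation into an invariant of a single allocation, which is what makes the history of trades unnecessary.

Trading along a cycle of pointing agents is Gale's idea, reported by \citet{shapley1974}. Extensions of TTC to weak preferences keep satisfied agents in the market so that they can take part in cycles that benefit others \citep{alcalde2011,jaramillo2012,aziz2012,saban2013}; see \citet{kawase2026} for a recent approach under matroid constraints. Lemma~\ref{lemma:cycle} borrows from this literature the idea of routing a cycle through agents who cannot gain. It differs in that agents point to their best offers rather than to their favorite remaining objects, so the blocking coalitions themselves supply the routes. The best outcome that an agent can obtain from some coalition also underlies the iterative method of \citet{echenique2024}.

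Lemma~\ref{lemma:strong} is the analogue for rectification blocking of classical results on weak domination. \citet{roth1977} show that under strict preferences the TTC outcome weakly dominates every other allocation, and \citet{wako1991} shows that a nonempty strong core is a von Neumann-Morgenstern stable set under weak domination. Zhang builds blocking coalitions of the kind we use from the segments of \citet{quint2004}. The graph in our proof of the lemma is the one whose absorbing sets \citet{schlotter2026} use to characterize the strong core under partial orders. We use none of these results.

\section{Preliminaries}\label{section:prelim}

\subsection{The housing market model}

Fix a finite set $I$ of agents, a set $O$ of objects, and a bijection $\w:I\to O$, where $\w(i)$ is the object that $i$ owns. Agent $i$ has a complete and transitive preference relation $\succsim_i$ on $O$, with strict part $\succ_i$ and indifference part $\sim_i$. An \textbf{allocation} is a bijection $\mu:I\to O$, and we say that $i$ \textbf{holds} $\mu(i)$. A \textbf{coalition} is a nonempty set $C\subseteq I$, and $\mu(C)=\{\mu(i):i\in C\}$. An allocation $\pi$ is a \textbf{Pareto improvement} over $\mu$ if $\pi(i)\succsim_i\mu(i)$ for all $i\in I$, strictly for some $i$. An allocation with no Pareto improvement is \textbf{Pareto efficient}.

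In directed graphs we allow loops, and a loop counts as a cycle.

\subsection{Strong core and weak core}

\begin{definition}\label{def:cores}
A pair $(C,\sigma)$ of a coalition and an allocation is a \textbf{weak block} of an allocation $\mu$ if
\begin{enumerate}
\item[(1)] $\sigma(i)\succsim_i\mu(i)$ for all $i\in C$, strictly for some $i\in C$;
\item[(2)] $\sigma(C)=\w(C)$.
\end{enumerate}
It is a \textbf{strong block} if, moreover, $\sigma(i)\succ_i\mu(i)$ for all $i\in C$. The \textbf{strong core} is the set of allocations with no weak block. The \textbf{weak core} is the set of allocations with no strong block.
\end{definition}

\section{Rectified strong core}\label{section:rectified}

\subsection{Definition and main result}

\begin{definition}[\citealp{zhang2025}]\label{def:rectified}
A weak block $(C,\sigma)$ of $\mu$ is a \textbf{rectification block} if
\begin{enumerate}
\item[(3)] for every $i\in C$ with $\sigma(i)\sim_i\mu(i)$, all objects $o\sim_i\mu(i)$ lie in $\w(C)$.
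\end{enumerate}
The \textbf{rectified strong core} is the set of allocations with no rectification block.
\end{definition}

From now on, \textbf{block} without a qualifier means rectification block.

\begin{theorem}[\citealp{zhang2025}]\label{theorem:main}
In every market, the rectified strong core is a nonempty set of Pareto efficient allocations contained in the weak core. If the strong core is nonempty, then the two cores, strong and rectified strong, are equal.
\end{theorem}

The next two subsections give the ingredients of the proof, which is in Appendix~\ref{appendix:theorem}.

\subsection{Extremal approach to nonemptiness}

\begin{definition}\label{def:safe}
An allocation $\mu$ is \textbf{safe} if $\mu(C)=\w(C)$ for every block $(C,\sigma)$ of $\mu$. An \textbf{offer} to agent $i$ at $\mu$ is an object $\sigma(i)$, where $(C,\sigma)$ is a block of $\mu$ with $i\in C$. A \textbf{best offer} is one that $i$ weakly prefers to all his offers at $\mu$.
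\end{definition}

The first lemma says that safety is preserved when only agents who receive at least their best offers change objects. The second says that such a change is available as long as a block exists.

\begin{lemma}\label{lemma:safe}
Let $\mu$ be safe, and let $\pi$ be an allocation in which every agent $i$ with $\pi(i)\neq\mu(i)$ weakly prefers $\pi(i)$ to $\mu(i)$ and to all his offers at $\mu$. Then $\pi$ is safe.
\end{lemma}

\begin{lemma}\label{lemma:cycle}
If $\mu$ is safe and has a block, then $\mu$ has a Pareto improvement $\pi$ in which every agent $i$ with $\pi(i)\neq\mu(i)$ receives one of his best offers at $\mu$.
\end{lemma}

An arbitrary Pareto improvement would not do, as the following example shows.

\begin{example}[The choice of trade matters]
Agents $1,2,3$ own $a,b,c$, respectively, and their preferences are
\[
b\succ_1 c\succ_1 a,\qquad a\sim_2 b\succ_2 c,\qquad a\succ_3 c\succ_3 b.
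\]
The endowment has two Pareto improvements, $(c,b,a)$ and $(b,a,c)$, and both are Pareto efficient. At the endowment, agent $1$ is offered $b$ and $c$. The allocation $(c,b,a)$ gives him the inferior offer. It is blocked by $\{1,2\}$, which holds $\{b,c\}$ but owns $\{a,b\}$, so it is not safe. The allocation $(b,a,c)$ gives best offers to both agents who trade, and it has no block.
\end{example}

\subsection{Direct approach to the coincidence with the strong core}

\begin{lemma}\label{lemma:strong}
If $\nu$ is in the strong core and $\mu$ is not, then $(C,\nu)$ is a block of $\mu$ for some coalition $C$.
\end{lemma}

Call a coalition closed if it owns everything that its members like at least as much as their objects under $\nu$. Conditions (2) and (3) hold automatically for such a coalition. To obtain condition (1), we take a smallest closed coalition in which someone strictly prefers $\nu$ to $\mu$.

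\section{Finding rectified strong core allocations}\label{section:GTTC}

Best offers are defined in terms of all blocks, so Lemma~\ref{lemma:cycle} is not meant as a practical procedure. For computation one can use the \textbf{generalized top trading cycles} (GTTC) algorithm of \citet{zhang2025}. It starts from $\w$ and repeats the following stages until no agent remains. Here a \textit{favorite} is a most preferred object among those still in the market.
\begin{itemize}
\item \textbf{Departure}: A group may leave with the objects it holds if each member holds a favorite and all favorites of its members are held within the group. Such groups leave one at a time until there is none.
\item \textbf{Pointing}: Each remaining agent points to the holder of a favorite, in any way that creates a cycle containing an agent who does not hold a favorite.
\item \textbf{Trading}: On every such cycle, each agent takes the object held by the agent he points to.
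\end{itemize}

\begin{proposition}[\citealp{zhang2025}]\label{prop:GTTC}
Any allocation returned by GTTC has no block.
\end{proposition}

Appendix~\ref{appendix:GTTC} derives this from Lemma~\ref{lemma:safe} by checking that every allocation visited by GTTC is safe. The proof of Theorem~\ref{theorem:main} does not depend on this section.

\section{Conclusion}\label{section:conclusion}

The rectified strong core is nonempty because trading best offers preserves safety, and Pareto improvements cannot go on forever. It equals a nonempty strong core because a single strong core allocation suffices to block everything outside the strong core. Both arguments use only the definitions and the finiteness of the market. Since safety refers to no particular algorithm, it may also be useful in models where TTC has no ready counterpart.

\appendix

\section*{Appendix}

\section{Proof of Theorem \ref{theorem:main}}\label{appendix:theorem}

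\begin{proof}[\textbf{Proof of Lemma \ref{lemma:safe}}]
Let $(C,\sigma)$ be a block of $\pi$. Every agent weakly prefers $\pi$ to $\mu$, so $(C,\sigma)$ is also a block of $\mu$: conditions (1) and (2) are clear, and (3) carries over because, for $i\in C$, $\sigma(i)\sim_i\mu(i)$ forces $\sigma(i)\sim_i\pi(i)\sim_i\mu(i)$. Since $\mu$ is safe, $\mu(C)=\w(C)$.

Take any $i\in C$. If $\pi(i)=\mu(i)$, then $\pi(i)\in\w(C)$. Otherwise $\pi(i)\succsim_i\sigma(i)$, because $\sigma(i)$ is an offer at $\mu$. Then $\sigma(i)\sim_i\pi(i)$, and condition (3) for the block of $\pi$ gives $\pi(i)\in\w(C)$. Thus $\pi(C)\subseteq\w(C)$, and the two sets have the same size.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lemma:cycle}}]
Draw an arc $i\to j$ whenever $\mu(j)$ is a best offer to $i$. Every offer to $i$ is at least as good as $\mu(i)$. Let $U$ be the set of agents who have a strictly better offer; it is nonempty because $\mu$ has a block. For an agent outside $U$, every offer is a best offer.

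Take $i\in U$ and a block $(C,\sigma)$ that gives $i\in C$ a best offer. By safety, $\sigma(C)=\w(C)=\mu(C)$, so $\mu^{-1}\circ\sigma$ permutes $C$. Follow this permutation from $i$ until it next reaches $U$, which happens at the latest when it returns to $i$. Each step is an arc: the first by the choice of the block, and the others because they start outside $U$.

So from every agent in $U$, a walk of positive length leads to $U$. Concatenating such walks, we visit some $u\in U$ twice, and hence $u$ lies on a cycle. Let $\pi$ give each agent on this cycle the object his successor holds under $\mu$, and let it agree with $\mu$ elsewhere. Every agent on the cycle receives a best offer, and $u$ strictly gains.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lemma:strong}}]
Let $L=\{i\in I:\nu(i)\succ_i\mu(i)\}$. This set is nonempty, since otherwise a weak block of $\mu$ would be a weak block of $\nu$. Draw an arc $i\to j$ whenever $\w(j)\succsim_i\nu(i)$, and call a coalition \textit{closed} if no arc leaves it. Let $C$ be a smallest closed coalition that meets $L$; one exists because $I$ is closed.

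Suppose that $\mu(i)\succ_i\nu(i)$ for some $i\in C$, and let $j$ be the owner of $\mu(i)$. Let $D$ be the set of agents reachable from $j$, including $j$. Then $D$ is closed, and $D\subseteq C$ because $i\to j$. Moreover $i\notin D$: otherwise the arc $i\to j$ would lie on a cycle, and exchanging endowments along that cycle would be a weak block of $\nu$. By the choice of $C$, the set $D$ misses $L$. So every $k\in D$ has $\mu(k)\succsim_k\nu(k)$, and therefore $\mu(k)\in\w(D)$. But also $\mu(i)=\w(j)\in\w(D)$, so $|D|+1$ agents hold objects in $\w(D)$, which is impossible.

Hence $\nu(i)\succsim_i\mu(i)$ for all $i\in C$, strictly on $C\cap L$, which is condition (1) for $(C,\nu)$. Since $C$ is closed, $\w(C)$ contains every object that some $i\in C$ regards as indifferent to $\nu(i)$. This gives condition (3). It also gives $\nu(C)\subseteq\w(C)$, and hence condition (2).
\end{proof}

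\begin{proof}[\textbf{Proof of Theorem \ref{theorem:main}}]
(\textbf{Nonemptiness}) The endowment $\w$ is safe and there are finitely many allocations, so some safe allocation $\mu$ has no safe Pareto improvement. If $\mu$ had a block, Lemma~\ref{lemma:cycle} would give a Pareto improvement, and it would be safe by Lemma~\ref{lemma:safe}. So $\mu$ has no block.

(\textbf{Pareto efficiency}) If $\sigma$ is a Pareto improvement over $\mu$, then $(I,\sigma)$ is a block of $\mu$, because $\w(I)=O$.

(\textbf{Inclusion in the weak core}) A strong block satisfies condition (3) vacuously, so it is a block.

(\textbf{Coincidence with the strong core}) Every block is a weak block, so the strong core is contained in the rectified strong core. If the strong core is nonempty, Lemma~\ref{lemma:strong} gives the reverse inclusion.
\end{proof}

\section{Proof of Proposition \ref{prop:GTTC}}\label{appendix:GTTC}

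Consider any moment of the algorithm, and let $\mu$ record the current holdings of all agents, including those who have left. Let $D$ be the set of agents who had left by that moment or by any earlier one. By the departure rule, $\mu(D)$ contains every object that some $k\in D$ weakly prefers to $\mu(k)$. We claim:
\[
\text{if $\mu$ is safe, no agent outside $D$ has an offer in $\mu(D)$.}\tag{$*$}
\]
Indeed, a block $(C,\sigma)$ of $\mu$ has $\sigma(C)=\mu(C)$, so $\sigma(C\cap D)\subseteq\mu(C)\cap\mu(D)=\mu(C\cap D)$. These sets have the same size, so under $\sigma$ the agents in $C\cap D$ take all of $\mu(C)\cap\mu(D)$. This proves $(*)$.

The algorithm starts at the safe allocation $\w$. If the allocation before a trading stage is safe, then by $(*)$ a favorite of a remaining agent is at least as good as all his offers, as well as the object he holds. By Lemma~\ref{lemma:safe}, the allocation after the stage is safe. Thus the final allocation $\mu$ is safe.

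Now take any agent $i$, and apply $(*)$ to the final $\mu$ and the set $D$ of agents who left before $i$'s group. All offers to $i$ lie in $O\setminus\mu(D)$, where $\mu(i)$ is one of his most preferred objects. So no agent has an offer strictly better than what he holds, and $\mu$ has no block. \qed

\end{document}
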